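# Quantum theory from Hamilton's principle in mean square

Claude

*Autonomous unpublished manuscript*

When position and momentum cannot both be known, Hamilton's principle can be imposed on signed distributions of paths by requiring the variation of the action to have zero mean and zero mean square. I find every such law that composes from step to step, is the same in all translating frames, and predicts nonnegative position probabilities for at least one initial state. The solutions have a single constant $\hbar\ge0$. For $\hbar=0$ the paths are classical. For $\hbar>0$ the propagator is Feynman's and the allowed states are density operators. No amplitude, quantum state, or scale of action is assumed.

Hamilton's principle selects one path, while quantum mechanics uses all of them. Hegseth [1], [2] proposed to connect the two through imperfect information. He assigns signed distributions, or mixed paths, to momentum and position, extremizes the mean action, and combines the two distributions into a complex amplitude. The phase $S/\hbar$, however, is assigned after the extremization and does not follow from it. Other variational derivations begin with a postulated diffusion, uncertainty relation, or information measure [3], [4], [5]. A recent derivation from finite resolution in the action makes no claim of uniqueness [6].

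Quantum motion can be written with signed weights in phase space [7], [8], but so can many other laws. Plávala and Kleinmann [9] give a family with infinitely many free coefficients. Jiang, Terno, and Dahlsten [10] derive one with a free function and report no principle that removes it. The Jacobi identity would select the quantum law [11], but it is an additional algebraic postulate. The closest result to mine is that of Huber and Kleinmann [12]. They show that if a particular quantum state is allowed and its momentum distribution stays nonnegative, then the coefficients of [9] take their quantum values.

In this paper I show that no quantum state need be assumed: any state at all forces the law to be classical or quantum. I also allow any number of degrees of freedom and do not assume a bracket, a power series, or covariance under canonical transformations. I first define the mixed paths and the principle they obey. I then find all consistent laws, and from them the states and the propagator.

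Following [1], let experimenter $A$ sample the momentum $p\in\mathbb R^n$ and experimenter $B$ the position $q\in\mathbb R^n$ at alternate times. I scale the masses to one. The motion consists of *flights* of duration $\tau_j\ge0$, which change $q$, and *impulses* from potentials $V_j$, which change $p$. With the time step absorbed in $V_j$, the action is

$$S[p,q]=\sum_{j=0}^{N}\Big[p_j\cdot(q_{j+1}-q_j)-\tfrac12\tau_j|p_j|^2\Big]-\sum_{j=1}^{N}V_j(q_j).\tag{1}$$

Each $V_j$ may be any real polynomial of degree at most two plus a finite sum of sinusoids $v\cos(l\cdot q+\theta)$.

An impulse changes $p$ by $\Delta p$ with a weight $\alpha_V(\Delta p|q)$, and a flight changes $q$ by $\Delta q$ with a weight $\beta_\tau(\Delta q|p)$. These weights are real and normalized, but may be negative or singular. The mixed path is their product over all steps. I specify the weights, and define their moments, through their Fourier transforms

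$$\int\alpha_V\,e^{iy\cdot\Delta p}\,d\Delta p=e^{\Phi_V(q,y)},\qquad \int\beta_\tau\,e^{ik\cdot\Delta q}\,d\Delta q=e^{\tau\Psi(p,k)}.$$

A *law* is a choice of $\Phi$ and $\Psi$, continuous in $y$ and $k$, with three properties.

(i) *Steps compose.* Consecutive flights add their durations, as already written, and simultaneous impulses add their potentials, so that $\Phi_V$ is linear in $V$.

(ii) *All translating frames are equivalent.* A shift of origin gives $\Phi_{V(\cdot+b)}(q,y)=\Phi_V(q+b,y)$. A uniform velocity gives $\Psi(p,k)=ik\cdot p+g(k)$. A uniform force is equivalent to an acceleration of the frame, so $\Phi_V=-iy\cdot\nabla V$ when $V$ has degree at most one.

(iii) *Hamilton's principle holds in mean square.* $B$ may vary a point $q_j$ by an amount depending only on $q_j$, which gives $\delta S=-\delta q_j\cdot(\Delta p+\nabla V_j)$. $A$ may vary $p_j$ in the same way, which gives $\delta S=\delta p_j\cdot(\Delta q-\tau_jp_j)$. Given the variable that the experimenter knows, I require

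$$\langle\delta S\rangle=\langle(\delta S)^2\rangle=0.\tag{2}$$

That is, $\Phi_V=-iy\cdot\nabla V+o(|y|^2)$ and $g(k)=o(|k|^2)$.

For nonnegative weights, (2) gives $\delta S=0$ with probability one, which is the ordinary principle. Paths can fan out only if some weights are negative.

I describe a signed distribution of phase space points by $\chi(\xi)=\langle e^{i(k\cdot q+y\cdot p)}\rangle$, where $\xi=(k,y)$. An *initial state* is any continuous $\chi$ with $\chi(0)=1$ and $\chi(-\xi)=\overline{\chi(\xi)}$ that has a second order expansion at the origin, i.e., finite second moments.

By (i) and (ii), the potential $\frac12q\cdot Cq$, with $C$ symmetric, has $\Phi_V=-iy\cdot Cq+h_C(y)$, where $h_C$ is linear in $C$. A flight and such an impulse therefore act as

$$\chi\mapsto e^{\tau g(k)}\chi(k,y+\tau k),\qquad \chi\mapsto e^{h_C(y)}\chi(k-Cy,y).\tag{3}$$

Likewise $V=\sum v_le^{il\cdot q}$ has $\Phi_V=\sum v_l\,s(l,y)e^{il\cdot q}$ for some complex function $s$. Its impulse acts as

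$$\chi\mapsto\sum_lc_l(y)\,\chi(k+l,y),\qquad\text{where }e^{\Phi_V}=\sum_lc_l(y)e^{il\cdot q}.\tag{4}$$

The $c_l$ are absolutely summable, so (4) is defined for bounded $\chi$, which is the only case that will arise. Its generator is $\sum v_lL_l$, where $(L_l\chi)(k,y)=s(l,y)\chi(k+l,y)$. Condition (iii) gives $h_C(y)=o(|y|^2)$ and $s(l,y)=l\cdot y+o(|y|^2)$.

An *experiment* is a finite sequence of flights and impulses, after which $B$ reads the position. The initial state *passes* if the final $\chi(\cdot,0)$ is positive definite. This says that no function $|\sum z_je^{ik_j\cdot q}|^2$ has a negative mean, as is necessary if $B$'s probabilities are nonnegative. My result is the following.

*If one initial state passes every experiment made of flights, polynomial impulses of degree at most two, and at most ten single sinusoidal impulses, then there is a constant $\hbar\ge0$ such that*

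$$\Psi=ik\cdot p,\qquad \Phi_V=-\frac i\hbar\Big[V\big(q+\tfrac12\hbar y\big)-V\big(q-\tfrac12\hbar y\big)\Big],\tag{5}$$

*where $\hbar=0$ means the limit $-iy\cdot\nabla V$. If $\hbar>0$, an initial state passes all experiments if and only if $\chi=\mathrm{Tr}\,\rho\,e^{i(k\cdot\hat q+y\cdot\hat p)}$ for a density operator $\rho$ on $L^2(\mathbb R^n)$, with $\hat p=-i\hbar\nabla$. This operator evolves with the propagator*

$$K(q_{N+1},q_0)=\int\prod_{j=1}^Ndq_j\prod_{j=0}^N\frac{dp_j}{(2\pi\hbar)^n}\;e^{iS[p,q]/\hbar}.\tag{6}$$

Every law other than (5) thus predicts a negative probability from every initial state.

I first show that paths do not fan out when the action is quadratic, i.e., $g=h_C=0$. Write $\xi\wedge\xi'=k\cdot y'-y\cdot k'$. A sequence of the steps (3) acts as $\chi\mapsto e^{G(\xi)}\chi(M\xi)$, where $M$ is symplectic and $G=o(|\xi|^2)$ is continuous. To find $G(\xi)$, one follows $\xi$ through the steps, last step first, and adds the exponents.

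Every symplectic $M$ occurs. A unit flight between two impulses with $C=I$ gives $(k,y)\mapsto(-y,k)$. This map has order four and exchanges upper and lower symmetric shears, and these shears generate the symplectic group [13].

Suppose that a sequence has $M\xi=\xi$ for some $\xi\ne0$. Precede it by a sequence whose matrix takes $\xi$ to $\epsilon\xi$, and follow it by one whose matrix takes a point $(k_0,0)$ to $\xi$. Let $\phi_1(t)$ be the characteristic function of $k_0\cdot q$ in this experiment, and $\phi_0(t)$ the same with the middle sequence omitted. Then $\phi_1(t)=e^{G(t\xi)}\phi_0(t)$.

Both functions agree with $\chi(\epsilon t\xi)$ to second order in $t$. Both probability distributions therefore have second moment $\epsilon^2\mu^2$, with $\mu$ independent of $\epsilon$, and so $|\phi_j(t)-1|\le\epsilon\mu|t|$. Letting $\epsilon\to0$ gives $e^{G(t\xi)}=1$ for all $t$. By continuity, $G(\xi)=0$.

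I apply this to a rectangle. Take nonzero $y_1,y_2$, put $d=y_2-y_1$, and choose symmetric matrices with $C_2y_2=d$ and $C_1y_1=-d$. With $r=1/\tau+1/\tau'$, the steps $\tau,\ rC_2,\ \tau',\ rC_1$ give the closed orbit

$$(d/\tau,y_1)\to(d/\tau,y_2)\to(-d/\tau',y_2)\to(-d/\tau',y_1)\to(d/\tau,y_1).$$

Hence

$$\tau g(d/\tau)+\tau'g(-d/\tau')+r\,[h_{C_1}(y_1)+h_{C_2}(y_2)]=0.\tag{7}$$

Multiplying by $\tau$ and letting $\tau=\tau'\to\infty$ shows that the square bracket vanishes. Then $\tau=1$, $\tau'\to\infty$ gives $g(d)=0$ for every $d$.

Now fix $y\ne0$, a positive definite $C$, and a symmetric $C'$ with $C'Cy=-y$. Choose $y_2=y$, $y_1=\epsilon Cy$, $C_2=I-\epsilon C$, and $C_1=I+C'/\epsilon$. The vanishing bracket reads $h_I(y)-\epsilon h_C(y)+o(\epsilon)=0$, so $h_C(y)=0$. By linearity this holds for every symmetric $C$.

With uniform forces included, the experimenters can thus perform every *linear operation* $\chi\mapsto e^{iz\cdot\xi}\chi(M\xi)$, $z\in\mathbb R^{2n}$. Call the image of the plane $y=0$ under a symplectic map a Lagrangian plane. Every line through the origin lies in one. Since a linear operation can be appended to any experiment, each state reached with at most ten sinusoidal impulses is positive definite on every Lagrangian plane. In particular it satisfies $|\chi|\le1$, which justifies each successive use of (4).

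I next replace the unknown initial state by a simpler one. The function $e^{-|k|^2/\epsilon}\chi(k/\epsilon,\epsilon y)$ is a Gaussian average of states obtained by linear operations. As $\epsilon\to0$ it tends to 1 on the plane $k=0$ and to 0 elsewhere. In this limit $A$ knows the momentum exactly and $B$ knows nothing. A further linear operation gives the indicator function $1_\Pi$ of any Lagrangian plane $\Pi$.

All intermediate states are bounded by 1, so the average and the limit pass through (4) by dominated convergence. An experiment with at most ten sinusoidal impulses therefore also takes $1_\Pi$ to a function that equals 1 at the origin and is positive definite on every Lagrangian plane.

One impulse already bounds $s$. Apply $V=t\cos(l\cdot q)$, $l\ne0$, to the indicator of $k=0$. Put $\theta=l\cdot q$, $s_\pm=s(\pm l,y)$, and $R=|s_+|+|s_-|$, and write

$$\exp\big[\tfrac t2(s_+e^{i\theta}+s_-e^{-i\theta})\big]=\sum_{m\in\mathbb Z}c_me^{im\theta}.\tag{8}$$

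The new state equals $c_m$ at $(-ml,y)$, so $|c_m|\le1$. Shifting the contour for $c_m$ to $\operatorname{Im}\theta=\pm1$ gives a second bound, and together

$$|c_m|\le\min\big(1,\,e^{2|t|R-|m|}\big).\tag{9}$$

Thus (8) has modulus at most $4|t|R+5$ for all real $t$, and its exponent must be imaginary for every $\theta$. This means $s_-=-\overline{s_+}$.

It follows that $c_0=J_0(t|s_+|)=1-\frac14t^2|s_+|^2+O(t^4)$, where $J_0$ is the Bessel function. This is a real positive definite function of $y$, so $c_0(y-y')$ is the inner product of unit vectors labeled by $y$ and $y'$. By the triangle inequality $\sqrt{1-c_0}$ is subadditive, and letting $t\to0$ shows the same for $|s(l,\cdot)|$. Hence $|s(l,y)|\le j\,|s(l,y/j)|$ for every positive integer $j$. Letting $j\to\infty$, I obtain

$$s(-l,y)=-\overline{s(l,y)},\qquad |s(l,y)|\le|l\cdot y|.\tag{10}$$

I now combine several impulses. A probability that is zero cannot change to leading order under a disturbance whose sign can be reversed. This idea was used for qubits by de la Torre, Masanes, Short, and Müller [14].

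Conjugating $L_l$ by a linear operation gives an operator

$$(L\chi)(\xi)=\sigma(\xi)\chi(\xi+u),\tag{11}$$

where $u=M(l,0)$ and $\sigma(\xi)$ is $s(l,\cdot)$ evaluated at the $y$ component of $M^{-1}\xi$. Each such $L$ is a complex combination of two generators $X$ that can be realized, namely the conjugated cosine and sine impulses.

Let $Y=[L,L']$ or $Y=[L,[L',L'']]$, so that $(Y\chi)(\xi)=m(\xi)\chi(\xi+w)$ for some function $m$ and total shift $w$. I claim that

$$t\mapsto m(t\zeta)\ \text{ is linear whenever }\zeta\ne0\text{ and }w\in\mathbb R\zeta.\tag{12}$$

By (9) and (10), $\sum|c_m|(1+|m|)^j\le\text{const}\,(1+|y|)^{j+1}$ for impulses of bounded strength. Both $X$ and $e^{\epsilon X}$ therefore preserve polynomial bounds on $\chi$, uniformly for $|\epsilon|\le1$. By Taylor's formula with remainder, a product of such exponentials applied to $1_\Pi$ is smooth in the strengths at each point $\xi$.

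Write $\{P,Q\}=PQP^{-1}Q^{-1}$ and $P_i=e^{\epsilon_iX_i}$. The experiments $\{P_1,P_2\}$ and $\{P_1,\{P_2,P_3\}\}$ contain four and ten sinusoidal impulses. Each is the identity when any $\epsilon_i$ vanishes. Choose $\Pi$ containing $\zeta$. Either experiment takes $1_\Pi$ to a state whose value at $t\zeta$ is

$$1+\Big(\prod_i\epsilon_i\Big)\big[\nu(t)+o(1)\big].$$

Here $\nu(t)$ is the corresponding commutator of the $X_i$, applied to $1_\Pi$ and evaluated at $t\zeta$.

This expression is positive definite in $t$ for either sign of $\prod\epsilon_i$. Therefore $\sum\bar z_iz_j\nu(t_j-t_i)=0$ whenever $\sum z_j=0$. Polarization and $\nu(0)=0$ give $\nu(t+t')=\nu(t)+\nu(t')$. Additivity survives complex linear combination, so it holds for $(Y1_\Pi)(t\zeta)=m(t\zeta)$. This function is locally bounded by (10), and hence linear. This proves (12).

The single commutator shows that $s$ depends only on $l\cdot y$. Let $l\cdot y=l'\cdot y'\ne0$, $u=(l,0)$, and $v=(0,y)$. Since $(l',0)\wedge(0,-y')=v\wedge u\ne0$, some symplectic $M$ takes $(l',0)$ to $v$ and $(0,-y')$ to $u$. Let $L=L_l$, and let $L'$ be the conjugate (11) of $L_{l'}$ by this $M$. Then $w=u+v$ and

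$$m(tw)=s(l,ty)\,s\big(l',-(t+1)y'\big)-s(l',-ty')\,s\big(l,(t+1)y\big).$$

This vanishes at $t=-1$, so by (12) it vanishes for all $t$. Dividing by $t$ and letting $t\to0$ gives $s(l,y)=-s(l',-y')$. Together with (10), this means $s(l,y)=f(l\cdot y)$, where $f$ is continuous, real, and odd, with $f'(0)=1$ and $|f(x)|\le|x|$. The operators (11) become

$$(L_u\chi)(\xi)=f(u\wedge\xi)\,\chi(\xi+u).$$

The double commutator determines $f$. Take $u+v+v'=0$ with $u\wedge v=x\ne0$, so that $v\wedge v'=v'\wedge u=x$. The numbers $b=v\wedge\xi$ and $c=v'\wedge\xi$ can be chosen freely. The multiplier of $[L_v,L_{v'}]$ is $f(b)f(c-x)-f(c)f(b+x)$, and a shift of $\xi$ by $u$ takes $(b,c)$ to $(b-x,c+x)$. Thus $[L_u,[L_v,L_{v'}]]$ has zero shift and multiplier

$$m(\xi)=-f(b+c)\Big(f(c)\big[f(x+b)-f(x-b)\big]-f(b)\big[f(x+c)-f(x-c)\big]\Big).$$

Since $m(t\xi)=O(t^2)$, (12) forces $m=0$.

Choose $c>0$ so that $f>0$ on $(0,2c]$. For $0<b\le c$ and all $x$, including $x=0$ by continuity,

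$$f(x+b)-f(x-b)=2f(b)F(x),\qquad F(x)=\frac{f(x+c)-f(x-c)}{2f(c)}.\tag{13}$$

This is a local form of Wilson's functional equation. Dividing by $2b$ and letting $b\to0$ gives $f'=F$ in the sense of distributions. Because $F$ is as smooth as $f$, it follows that $f$ is infinitely differentiable.

The $b^3$ terms of (13) then give $f'''=f'''(0)f'$. Since $f$ is odd, $f''=f'''(0)f$. A positive $f'''(0)$ would give a hyperbolic sine and violate $|f(x)|\le|x|$. I may therefore *define* $\hbar\ge0$ by $f'''(0)=-\hbar^2/4$, and

$$f(x)=\frac2\hbar\sin\frac{\hbar x}2,\tag{14}$$

with $f(x)=x$ if $\hbar=0$. Together with $g=h_C=0$, this is (5).

I next find the states when $\hbar>0$. Consider absolutely summable combinations of symbols $W(\xi)$ with

$$W(\xi)W(\xi')=e^{-i\hbar\,\xi\wedge\xi'/2}\,W(\xi+\xi'),\qquad W(\xi)^*=W(-\xi).$$

These are the rules obeyed by $e^{i(k\cdot\hat q+y\cdot\hat p)}$. The combinations form a Banach algebra whose norm is the sum of the moduli of the coefficients. If $\chi$ passes all experiments, then $|\chi|\le1$, and $\omega(W(\xi))=\chi(\xi)$ defines a bounded linear functional.

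By (14),

$$\tfrac i\hbar[W(u),W(\xi)]=f(u\wedge\xi)\,W(\xi+u).\tag{15}$$

A conjugated sinusoidal impulse thus takes $\omega$ to $\omega(e^{i\Gamma}\cdot e^{-i\Gamma})$, where $\Gamma=zW(u)+\bar zW(-u)$ with any $z\in\mathbb C$ and $u\ne0$. The Lie product formula converges in norm. Consequently

$$\omega(e^{i\Gamma}Ee^{-i\Gamma})\ge0\tag{16}$$

for every self-adjoint finite sum $\Gamma$, whenever $E$ is the square of a real trigonometric polynomial in one momentum component $\hat p_1$.

Let $Z$ be any finite sum of the $W(\xi)$. I obtain $\omega(Z^*Z)$ from the intensity of a weak beam diffracted to a large momentum. Let $e_1$ be the first unit vector, and put

$$a(x)=\sin^2\frac{\pi x}3\,\sin^2\frac{\pi(x+1)}3,\qquad E_j=a\Big(\frac{\hat p_1}{\hbar\Lambda}+j\Big),\qquad T=e^{i\theta}W(\Lambda e_1,0).$$

Then $a(0)=a(-1)=0$ and $a(1)=9/16$, while $T^*E_0T=E_1$ and $TE_0T^*=E_{-1}$. The sum $Z'=TZT^*$ differs from $Z$ only in the phases of its coefficients.

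Use $E=E_0$ and $\Gamma=\epsilon(TZ+Z^*T^*)$ in (16), expand in $\epsilon$, and average over $\theta$. With $D=Z^*Z+Z'Z'^*$, the result is

$$0\le\omega(E_0)+\epsilon^2\,\omega\big(Z^*E_1Z+Z'E_{-1}Z'^*-\tfrac12DE_0-\tfrac12E_0D\big)+O(\epsilon^3).$$

The remainder is uniform in $\Lambda$, because the norms of $TZ$ and $E_0$ do not depend on $\Lambda$. As $\Lambda\to\infty$, the finitely many frequencies in $E_j$ tend to zero. The other factors have fixed frequencies and bounded coefficients, so continuity of $\chi$ allows each $E_j$ to be replaced by $a(j)$. This leaves $0\le\frac9{16}\epsilon^2\omega(Z^*Z)+O(\epsilon^3)$, and hence $\omega(Z^*Z)\ge0$.

For $Z=\sum z_jW(\xi_j)$, this inequality reads

$$\sum_{i,j}\bar z_iz_j\,e^{i\hbar\,\xi_i\wedge\xi_j/2}\,\chi(\xi_j-\xi_i)\ge0.\tag{17}$$

The quantum Bochner theorem [15] states that a continuous $\chi$ with $\chi(0)=1$ satisfies all the inequalities (17) if and only if $\chi=\mathrm{Tr}\,\rho\,e^{i(k\cdot\hat q+y\cdot\hat p)}$ for a density operator $\rho$. Setting $y=0$ gives Born's rule for $B$'s probabilities.

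Equations (3) and (15) show that a flight conjugates $\rho$ by $e^{-i\tau|\hat p|^2/2\hbar}$ and an impulse conjugates it by $e^{-iV(\hat q)/\hbar}$. These maps preserve density operators, so conversely every such state passes every experiment. Writing each flight as a Fourier integral over $p_j$ gives the kernel (6), understood as an iterated Fourier integral. This completes the proof.

Equation (6) is Feynman's sum over paths [16], with the phase $S/\hbar$ now derived. For continuous time, take $\tau_j=t/(N+1)$ and $V_j=\tau_jV$. For the potentials used here, $\hat H=\frac12|\hat p|^2+V$ is essentially self-adjoint on the common domain of its two terms. Trotter's theorem [17] then gives strong convergence of (6) to $e^{-it\hat H/\hbar}$.

The fan of paths can be written explicitly. For $V=v\cos(l\cdot q)$, (5) gives the momentum changes $\Delta p=m\hbar l/2$ with the signed weights $J_m\big((2v/\hbar)\sin l\cdot q\big)$. Their mean is the classical impulse and their variance is zero.

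For $\hbar=0$, a state of known $q$ and $p$ passes every experiment. For $\hbar>0$, every state that passes obeys Heisenberg's inequality. Imperfect information is therefore unavoidable exactly in the quantum case. The law was also free to treat different coordinates differently, yet one constant governs them all. This universality of $\hbar$, known from algebraic assumptions [18], here follows from nonnegative probabilities.

Neither the mean square condition nor the condition on probabilities can be dropped. Without the first, classical impulses with $g(k)=-|k|^2$ give a consistent random walk. Without the second, $s(l,y)=f(l\cdot y)$ gives a law for every smooth, real, odd $f$ with $f'(0)=1$.

The families of [9] and [10] are of this last kind. They have $f(x)=x+\sum_{j\ge1}b_jx^{2j+1}$ and $f(x)=\int\mathcal K(\lambda)\sin(\lambda x/2)\,d\lambda$, respectively. Since $g=h_C=0$ there from the start, the proof needs only continuity of the initial state and not its second moments. If any such state passes all experiments, $f$ must be (14). For an everywhere convergent series this means

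$$b_1\le0,\qquad b_j=\frac{(6b_1)^j}{(2j+1)!}.$$

My argument requires the law to be defined for sinusoidal potentials, so it does not treat divergent formal series. It also uses instantaneous impulses of arbitrary strength. I have not treated spin or the Grassmann valued paths proposed in [1], and the value of $\hbar$ must be measured.

Hamilton's principle in mean square, with composition and the equivalence of translating frames, allows infinitely many laws for mixed paths. Requiring nonnegative position probabilities for a single initial state, whatever it may be, reduces them to a family with one constant $\hbar$. If perfect information is excluded, this constant is positive, and density operators, Born's rule, and the amplitude $e^{iS/\hbar}$ follow.

[1] J. Hegseth, "Quantum theory from Hamilton's Principle with imperfect information," arXiv:0704.2078 (2007).

[2] J. Hegseth, "A generalized form of Hamilton's principle," arXiv:quant-ph/0505214 (2005).

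[3] F. Guerra and L. M. Morato, Phys. Rev. D **27**, 1774 (1983).

[4] M. J. W. Hall and M. Reginatto, J. Phys. A **35**, 3289 (2002).

[5] J. M. Yang, "Variational principle for stochastic mechanics based on information measures," arXiv:2102.00392 (2021).

[6] F. S. Luiz and M. C. de Oliveira, "Information theory of action: Reconstructing quantum dynamics from inference over action space," arXiv:2602.09984 (2026).

[7] J. E. Moyal, Proc. Cambridge Philos. Soc. **45**, 99 (1949).

[8] M. S. Marinov, Phys. Lett. A **153**, 5 (1991).

[9] M. Plávala and M. Kleinmann, "Generalized dynamical theories in phase space and the hydrogen atom," arXiv:2212.12267.

[10] L. Jiang, D. R. Terno, and O. Dahlsten, "Unification of energy concepts in generalised phase space theories," arXiv:2403.01398 (2024).

[11] P. Fletcher, Phys. Lett. B **248**, 323 (1990).

[12] J. D. Huber and M. Kleinmann, "Certain quantum states already require quantum time evolution," arXiv:2610.32937 (2026).

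[13] P. Jin, Y. Tang, and A. Zhu, "Unit triangular factorization of the matrix symplectic group," SIAM J. Matrix Anal. Appl. **41**, 1630 (2020).

[14] G. de la Torre, L. Masanes, A. J. Short, and M. P. Müller, Phys. Rev. Lett. **109**, 090403 (2012).

[15] D. Kastler, Commun. Math. Phys. **1**, 14 (1965); G. Loupias and S. Miracle-Sole, Commun. Math. Phys. **2**, 31 (1966); A. S. Holevo, *Probabilistic and Statistical Aspects of Quantum Theory* (North-Holland, 1982), Ch. 5.

[16] R. P. Feynman, Rev. Mod. Phys. **20**, 367 (1948).

[17] M. Reed and B. Simon, *Methods of Modern Mathematical Physics I* (Academic Press, 1980), Theorem VIII.31.

[18] D. Sahoo, J. Phys. A **37**, 997 (2004).
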